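\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newenvironment{question}{\begin{quote}\itshape}{\end{quote}}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zn}{\mathbb Z_n}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal Locality Profiles in Open Addressing Hash Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The locality of an insertion into an open-addressed hash table is the distance from its first probe to its farthest one. Zamir proved that, without reordering, expected locality cannot be $o(1/x^2)$ at all loads $1-x$. We determine, up to a constant factor, which guarantees are possible. Let $f(x)$ be any bound that grows with the load, and put $w_j=2^{-j}f(2^{-j})$. Expected locality $O(f(x))$ is achievable at all loads $1-x$ if and only if
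\[
 \sup_k\ \sum_{j=1}^k\frac{4^{k-j}}{(w_j+\dots+w_k)^2}<\infty .
\]

For a final load $1-\eps$ known in advance, the optimal bound on the expected locality of every insertion is therefore $\Theta(\sqrt{\log(1/\eps)}/\eps)$. This improves the $O(\log(1/\eps)/\eps)$ upper bound of Krapivin, Kuszmaul, and Wang. It also extends their lower bound from uniform to arbitrary hash distributions, which answers a question of Zamir in the negative.
\end{abstract}

\tableofcontents

\section{Introduction}

An open-addressed hash table keeps its keys in one array of $n$ cells. Often a key is never moved once it is stored, and the running time depends less on how many cells are probed than on how far apart they lie. Zamir~\cite{Zam26} proposed to measure this by the \emph{locality} of an operation, the largest distance between its first probe and any other cell it touches. Linear probing has expected locality $\Theta(1/x^2)$ at load $1-x$~\cite{Knu98}. Zamir's main theorem says that no scheme without reordering achieves $o(1/x^2)$ at all loads. He derives it from an $\Omega(1/\eps)$ bound on the average locality of the first $(1-\eps)n$ insertions.

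This theorem leaves room for many other guarantees, because extra work on early insertions can make late ones cheaper. For a final load $1-\eps$ known in advance, Zamir obtained expected locality $O(\log^3(1/\eps)/\eps)$ for every operation, and asked whether $O(1/\eps)$ is possible. In concurrent work, Krapivin, Kuszmaul, and Wang~\cite{KKW26} achieved $O(\log(1/\eps)/\eps)$ for insertions and successful searches, with amortized cost $O(1/\eps)$. They also proved a lower bound of $\Omega(\sqrt{\log(1/\eps)}/\eps)$ when first probes are uniformly distributed. They left open both the gap between these bounds and the case of non-uniform first probes, which Zamir's model allows. Other recent work on open addressing without reordering concerns probe counts rather than distances~\cite{FKK24,GPW26,HKL26}.

The all-load problem and the known-load problem are two instances of one question.
\begin{question}
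For which functions $f$ can every insertion at load $1-x$ have expected locality $O(f(x))$?
\end{question}

\subsection{Our Results}

A \emph{profile} is a nonincreasing function $f:[\eps,1]\to[1,\infty)$. Monotonicity is natural, since a key that was inserted far from its first probe remains expensive to find at all higher loads. Put
\begin{equation}\label{eq:Lambda}
\begin{gathered}
 K=\lfloor\log_2(1/\eps)\rfloor,\qquad w_j=2^{-j}f(2^{-j}),\qquad W_{j,k}=w_j+\dots+w_k,\\
 \Lambda(f)=\max_{1\le k\le K}\Bigl(\sum_{j=1}^k\frac{4^{k-j}}{W_{j,k}^2}\Bigr)^{1/2}.
\end{gathered}
\end{equation}
Here $w_j$ bounds the cost, per table cell, of the insertions that take the load from $1-2^{-j+1}$ to $1-2^{-j}$.

\begin{theorem*}[Characterization of locality profiles, informal]
If an algorithm without reordering has expected insertion locality at most $f(x)$ at every load $1-x\le1-\eps$, then $\Lambda(f)=O(1)$. Conversely, if $\Lambda(f)=O(1)$, then there is such an algorithm in which every insertion and every successful search at load $1-x$ has expected locality and expected probe count $O(f(x))$.
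\end{theorem*}

The two directions are Theorems~\ref{thm:lower} and~\ref{thm:upper}. Zamir's main theorem follows from the single term $j=1$ in~\eqref{eq:Lambda}. For a constant profile all the terms are comparable, and they add up to a factor $\sqrt{\log(1/\eps)}$.

\begin{theorem*}[Known load, informal]
For a known final load $1-\eps$, the best possible bound on the expected locality of every insertion is
\[
 \Theta\Bigl(\frac{\sqrt{\log(1/\eps)}}{\eps}\Bigr).
\]
It can be attained together with the optimal amortized locality $O(1/\eps)$.
\end{theorem*}

More generally, for fixed $\alpha\in[0,2]$, evaluating~\eqref{eq:Lambda} gives the order of the least $F$ for which $f(x)=Fx^{-\alpha}$ is achievable up to load $1-\eps$.
\[
\begin{array}{c|cccc}
 \alpha & 0 & (0,1) & 1 & (1,2]\\ \hline
 F & \eps^{-1}\sqrt{\log(1/\eps)} & \eps^{-1} & \eps^{-1}/\log(1/\eps) & \eps^{\alpha-2}
\end{array}
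\]
The characterization also shows that the quadratic lower bound need not hold at every high load. One scheme, not told its final load, has expected locality $O(\sqrt{\log(1/x)}/x)$ along a sequence of values $x\to0$ (Corollary~\ref{cor:sparse}).

Our construction probes on both sides of the first probe, as Zamir's does, whereas that of~\cite{KKW26} probes in one direction. It keeps a count of the stored keys. It matches the bound for unsuccessful searches only if each cell has a short extra field (Remark~\ref{rem:negative}).

\subsection{Overview and Organization}

\paragraph{Lower bounds:}
The last $2^{-j}n$ keys create fluctuations of order $\sqrt{2^{-j}L}$ in intervals of length $L$, and earlier insertions cannot anticipate them. The remaining budget moves only about $W_{j,k}$ keys across a typical point. So at length $L\approx2^jW_{j,k}^2$ a density fluctuation of $2^{-j}/W_{j,k}$ survives. We show that these fluctuations add in squares, and that their total must fit into the final fraction $2^{-k}$ of empty cells.

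Section~\ref{sec:transport} proves this as an online version of Zamir's transport theorem. The scales are combined by a complex Riesz product, the device of Hal\'asz's lower bound on $L^1$ discrepancy~\cite{Hal81}. Section~\ref{sec:lower} applies the result to hashing.

\paragraph{Upper bounds:}
We divide the cells into interleaved layers of geometrically decreasing density, as in~\cite{KKW26}. There, each layer is abandoned with some cells still empty, and these losses add up to the logarithmic factor. We fill every layer completely and let different parts of the table advance at different speeds. A cell may be used once the earlier layers are full in a surrounding block, and this block is larger when the region is further ahead of schedule. The amount by which a region is ahead is then controlled by a martingale that slows down near a barrier. Its steps add in squares, as in the lower bound.

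Hierarchies of blocks with least-loaded choices appear in~\cite{Zam26,Kan21}, and bounding the traffic across a tree edge by a variance is familiar from stochastic online matching~\cite{GGPW19}.

Section~\ref{sec:upper} bounds the total cost in each range of loads. Section~\ref{sec:deamortized} turns this into a bound for each insertion by randomizing the schedule. Section~\ref{sec:open} lists open problems.

\section{Model, Notation, and Preliminaries}\label{sec:model}

The table is $\Zn$ with the cyclic distance $|\cdot|_n$. An empty cell is a \emph{hole}. We write $(z)_+=\max\{z,0\}$ and $\|\xi\|_8=(\E\xi^8)^{1/8}$. The letters $C,c$ denote positive absolute constants that may change from line to line. Throughout,
\[
 0<\eps\le\tfrac12,\qquad n\eps^2\ge1,\qquad s_j=2^{-j},\qquad a_j=1-s_j .
\]

\subsection{Open addressing without reordering}

We use the model of~\cite{Zam26}. \emph{Time} $t$ is the moment when the table holds $t$ keys, and the \emph{slack} is then $x_t=1-t/n$. The insertion at time $t$ first probes its \emph{home} $H_t$ and stores its key permanently in a cell $Y_t$. Its locality $R_t$ is the largest distance from $H_t$ to a cell it inspects or uses. \emph{Phase} $k\ge1$ consists of the times with $s_k<x_t\le s_{k-1}$. An algorithm \emph{has profile} $f$ if $\E R_t\le f(x_t)$ whenever $x_t\ge\eps$, for every fixed sequence of distinct keys.

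The lower bound makes two assumptions, both from~\cite{Zam26}. The home depends only on the key, the initialization, and fresh randomness. The universe has at least $n^2$ keys. The algorithm may otherwise keep any memory and see the entire table for free.

The upper bound assumes that $n$ is a power of two and uses a fully random hash function for the homes. Cells hold only keys. Between operations the algorithm keeps only $t$ and the data drawn at initialization.

\subsection{Probability tools}

A binomial variable $X$ with variance $v$ has fourth central moment at most $3v^2+v$. H\"older's inequality therefore gives
\begin{equation}\label{eq:mad}
 \E|X-\E X|\ge \frac{v}{\sqrt{3v+1}} .
\end{equation}
For martingale differences $\xi_i$, the inequalities of Burkholder~\cite{Bur73} and Minkowski give
\begin{equation}\label{eq:burk}
 \Bigl\|\sum_i\xi_i\Bigr\|_8^2\le C\sum_i\|\xi_i\|_8^2 .
\end{equation}
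In particular, a sum $G$ of $m$ independent geometric variables with success probability $q$ satisfies $\|G-\E G\|_8\le C\sqrt m/q$.

\section{Online Transport Lower Bounds}\label{sec:transport}

Let $H_0,H_1,\dots$ be independent samples from an arbitrary distribution $\mathcal D$ on $\Zn$. At step $t$ a particle appears at $H_t$. An \emph{online strategy}, which may be randomized but has seen only $H_0,\dots,H_t$, then moves any of the particles so that they lie in distinct cells. It pays the total distance moved, $P_t$.

Fix $k\ge1$ with $n\ge4^k$, and put $t_j=\lceil a_jn\rceil$. For $j\le k$, phase $j$ consists of the steps $t_{j-1}\le t<t_j$, and their number lies between $s_jn/2$ and $2s_jn$. The cost per cell from phase $j$ onward is
\[
 \kappa_j=\frac1n\sum_{t_{j-1}\le t<t_k}\E P_t .
\]

\begin{theorem}[Online transport lower bound]\label{thm:transport}
For every $\mathcal D$ and every online strategy,
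\[
 \sum_{j=1}^k\Bigl(\frac{s_j}{1+\kappa_j+s_j\kappa_1}\Bigr)^2\le Cs_k^2 .
\]
\end{theorem}

\subsection{A test function for one phase}

\begin{lemma}[One-phase test function]\label{lem:test}
Let $1\le j\le k$, and let $L$ be an integer with $\max\{2^j,8\kappa_1\}\le L\le n/16$. There is a random function $\chi:\Zn\to[-1,1]$, determined by the homes of phase $j$, such that for all $y,y'$,
\[
 \E\chi(y)=0,\qquad |\chi(y)-\chi(y')|\le\frac{2|y-y'|_n}{L},\qquad
 \E\sum_{t\text{ in phase }j}\chi(H_t)\ge\frac n{54}\sqrt{\frac{s_j}L}.
\]
\end{lemma}

\begin{proof}
Let $I$ range over the $n$ cyclic intervals of length $L$. Put $p_I=\mathcal D(I)$, so that $\sum_Ip_I=L$. Let $X_I$ count the homes of phase $j$ in $I$, and define
\[
 \zeta_I=\one[X_I>\E X_I]-\Prb[X_I>\E X_I],\qquad \chi(y)=\frac1L\sum_{I\ni y}\zeta_I .
\]
The first two properties hold because $\E\zeta_I=0$, $|\zeta_I|\le1$, and moving $y$ by one cell replaces one term of the sum. Also,
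\begin{equation}\label{eq:gain}
 \E\sum_{t\text{ in phase }j}\chi(H_t)=\frac1L\sum_I\E[\zeta_IX_I]=\frac1{2L}\sum_I\E|X_I-\E X_I| .
\end{equation}

Call $I$ \emph{heavy} if $p_I>4L/n$, and \emph{light} otherwise. We bound the heavy intervals by the overload argument of~\cite{Zam26}. Among all $t_k\ge n/2$ particles, at least $np_I/2$ appear in $I$ in expectation, and at most $L$ end there. For heavy $I$, at least $np_I/4$ particles in expectation therefore start inside $I$ and end outside it. A particle that moves a total distance $d$ does this for at most $d$ intervals. Hence $\sum_{I\text{ heavy}}p_I\le4\kappa_1\le L/2$, and the light intervals have $\sum p_I\ge L/2$.

For light $I$ we have $p_I\le1/4$, so the variance $v$ of $X_I$ satisfies $\frac38s_jnp_I\le v\le8s_jL$. Since $s_jL\ge1$, inequality~\eqref{eq:mad} gives
\[
 \E|X_I-\E X_I|\ge\tfrac3{40}np_I\sqrt{s_j/L}.
\]
Summing over the light intervals, \eqref{eq:gain} is at least $\frac3{160}n\sqrt{s_j/L}$.
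\end{proof}

\subsection{Combining the phases}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Put $b_j=1+\kappa_j+s_j\kappa_1$, $\beta=432$, and $L_j=\lceil\beta^2b_j^2/s_j\rceil$. Then $L_j\ge\max\{2^j,8\kappa_1\}$, and
\begin{equation}\label{eq:scale}
 \frac{\kappa_j}{L_j}\le\frac1\beta\sqrt{\frac{s_j}{L_j}},\qquad
 \frac{s_j}{b_j}\le 2\beta\sqrt{\frac{s_j}{L_j}} .
\end{equation}
The indices with $L_j>n/16$ contribute at most $C\sum_js_j/n\le Cs_k^2$ to the sum in the theorem. For every other index, let $\chi_j$ be given by Lemma~\ref{lem:test} with $L=L_j$. Take any numbers $\alpha_j\ge0$ with $\sum\alpha_j^2\le1$, supported on these other indices, and set
\[
 \psi_j(y)=\prod_{i\le j}\bigl(1+\sqrt{-1}\,\alpha_i\chi_i(y)\bigr).
\]
Factors with $\alpha_i=0$ are read as $1$. The $i$-th factor has modulus between $1$ and $e^{\alpha_i^2/2}$. Thus $|\psi_j|\le2$, and changing one factor at a time shows that $\psi_j$ has Lipschitz constant at most $4\sum_{i\le j}\alpha_i/L_i$. Different phases are independent, so $\E\psi_j(y)=1$ for every fixed $y$.

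Let $O_t$ be the set of occupied cells before step $t$, and write $\psi(O)=\sum_{y\in O}\psi(y)$. The number $\E\psi_k(\Zn)=n$ is real, and at most $s_kn$ holes remain at the end. Hence
\begin{equation}\label{eq:holes}
 \Im\E\psi_k(O_{t_k})\le2s_kn .
\end{equation}

Now take a step $t$ in phase $j$. Both $O_t$ and $O_{t+1}$ are determined before the later phases are sampled. Averaging over those phases gives
\[
 \E[\psi_k(O_{t+1})-\psi_k(O_t)]=\E[\psi_j(O_{t+1})-\psi_j(O_t)].
\]
The difference on the right equals $\psi_j(H_t)$, up to an error of at most $4P_t\sum_{i\le j}\alpha_i/L_i$. Since $\psi_{j-1}$ is independent of the homes of phase $j$, we have $\Im\E\psi_j(H_t)=\alpha_j\E\chi_j(H_t)$. Summing over $t$ and using~\eqref{eq:scale},
\[
 \Im\E\psi_k(O_{t_k})\ge n\sum_j\alpha_j\Bigl(\frac1{54}\sqrt{\frac{s_j}{L_j}}-\frac{4\kappa_j}{L_j}\Bigr)
 \ge\frac n{108}\sum_j\alpha_j\sqrt{\frac{s_j}{L_j}}\ge cn\sum_j\alpha_j\frac{s_j}{b_j}.
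\]
Compare this with~\eqref{eq:holes} and maximize over $(\alpha_j)$.
\end{proof}

\section{Hashing Lower Bounds}\label{sec:lower}

\begin{theorem}[Profile lower bound]\label{thm:lower}
If an open-addressing algorithm without reordering has profile $f$, then $\Lambda(f)\le C$.
\end{theorem}

\begin{proof}
Fix $k\le K$. At time $t$, draw a uniform key from the universe and let $H_t$ be its home. Insert this key if it is new. Otherwise, which happens with probability at most $1/n$, insert a uniformly random unused key. The inserted keys form a random sequence of distinct keys, independent of the algorithm's randomness.

Conditioned on the initialization, the $H_t$ are independent and identically distributed, and moving a particle from $H_t$ to $Y_t$ is an online strategy. Unconditionally, its costs satisfy
\[
 \E P_t\le\E R_t+1\le2f(x_t).
\]
Averaging over the initialization, the conditional quantities $\kappa_j$ thus satisfy $\E\kappa_j\le4W_{j,k}$. Monotonicity of $f$ gives $s_jW_{1,j-1}\le w_j$, and hence $s_jW_{1,k}\le2W_{j,k}$. Apply Theorem~\ref{thm:transport} for each initialization, and then Jensen's inequality to the convex function $z\mapsto z^{-2}$. We obtain
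\begin{equation}\label{eq:plusone}
 \sum_{j=1}^k\Bigl(\frac{s_j}{1+12W_{j,k}}\Bigr)^2\le Cs_k^2 .
\end{equation}
Both $1$ and $W_{1,k}$ are at most $f(s_k)$, so the term $j=1$ gives $f(s_k)\ge c2^k$. Therefore $W_{j,k}\ge w_k\ge c$, and the additive $1$ in~\eqref{eq:plusone} can be dropped at the cost of a constant factor.
\end{proof}

To recover the main theorem of~\cite{Zam26}, suppose that a locally bounded function $o(x^{-2})$ bounds the expected locality for all large $n$. Its least nonincreasing majorant $f\ge1$ is also $o(x^{-2})$. Then $W_{1,k}=o(2^k)$, and the term $j=1$ of~\eqref{eq:Lambda} is unbounded.

Like the lower bound of~\cite{KKW26}, Theorem~\ref{thm:lower} also applies to tables that reorder, if an insertion is charged the total distance moved by keys, with the new key starting at its home. The proof is the same.

\section{Hashing Upper Bounds}\label{sec:upper}

A \emph{block} is an aligned dyadic interval of cells. Its two halves are its \emph{children}, and $\ell_t(B)$ is the number of keys in block $B$ at time $t$. In this section the homes are independent and uniform. We bound the total cost of each phase, under a version of the condition $\Lambda=O(1)$ that has maxima in place of sums.

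\begin{theorem}[Cost of a phase]\label{thm:phase}
Let $J\ge2$, let $n\ge2^{J+1}$ be a power of two, and let $u_1,\dots,u_J>0$ satisfy
\begin{equation}\label{eq:maxcond}
 \sum_{j=1}^k\frac{4^{k-j}}{\max_{j\le i\le k}u_i^2}\le\frac1{64}\qquad(1\le k\le J).
\end{equation}
There is a scheme without reordering in which each insertion in a phase $k<J$ probes only one block containing its home. The size $S_t$ of this block satisfies
\[
 \sum_{t\text{ in phase }k}\E S_t\le Cn\sum_{g=1}^{k+1}4^{g-k}u_g .
\]
Moreover, $\E S_t\le C$ for $t\le n/4$.
\end{theorem}

\subsection{Gate widths}

The scheme has \emph{gates} $1,\dots,J$. Gate $j$ will force blocks of size $L_j$, or of size $n$ if that is smaller, to pass through load exactly $a_j$ in all their parts at once. We first choose these \emph{base widths}. In this subsection $L$ ranges over all integer powers of two.

Set $L_0=\infty$. Given $L_0,\dots,L_{j-1}$, define
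\[
 \sigma_j(L)=\min\{s_i: 0\le i<j,\ L_i\ge L\},\qquad
 \hat\sigma_j(L)=\max_{r\in\mathbb Z_{\ge0}}4^{-r}\sigma_j(2^rL).
\]
Thus $\sigma_j(L)$ is the slack at the last earlier gate that balanced blocks of size $L$. Both functions are nondecreasing, with values in $[s_{j-1},1]$. Let $L_j$ be the largest $L$ with $L\hat\sigma_j(L)\le u_j^2$. Let $p(j)$ be the largest $i<j$ with $L_i>L_j$, and put
\[
 \phi_j=\sqrt{L_j\hat\sigma_j(L_j)}\le u_j,\qquad
 \Delta_j^2=\sum_{L>L_j}\frac{\sigma_j(L)}L,\qquad \Delta_0=0 .
\]
We will see that $\phi_j$ bounds the cost of gate $j$ per cell, up to a constant, and that $\Delta_j$ bounds how far ahead of schedule a region can pass it. For example, $u_j=Fs_j$ gives $L_j=\Theta(F^2s_j)$ and $\Delta_j=\Theta(\sqrt j/F)$.

\begin{lemma}[Properties of the widths]\label{lem:widths}
For $1\le j\le J$ the following hold.
\begin{enumerate}
\item[(a)] $\Delta_j\le s_j/2$ and $\Delta_j^2-\Delta_{p(j)}^2\ge s_{p(j)}/(2L_j)$. Consequently $L_j\ge2^j$ and $\Delta_jL_j\ge1$.
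\item[(b)] $L\sigma_j(L)\le\phi_j^2\max\{L/L_j,(L/L_j)^3\}$ for every $L$.
\item[(c)] If $j\le m\le J$ and $g$ is the first index in $[j,m]$ that maximizes $L_g$, then $\phi_j\le\phi_g$ and $\Delta_g\le\Delta_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $k$, and call $L$ \emph{regular} if $\hat\sigma_k(L)=\sigma_k(L)$. If $L'=2^rL$ attains the maximum in $\hat\sigma_k(L)$, then $L'$ is regular and $\sigma_k(L)/L\le2^{-r}\sigma_k(L')/L'$. Hence $\Delta_k^2$ is at most twice the sum of $\sigma_k(L')/L'$ over regular $L'>L_k$.

Consider such an $L'$, with $\sigma_k(L')=s_{j-1}$. For every $i\in[j,k]$ we have $L_i<L'$, and $\sigma_i=\sigma_k$ on $[L',\infty)$. Maximality of $L_i$ gives $L's_{j-1}=L'\hat\sigma_i(L')>u_i^2$. Summing a geometric series for each $j$ and using~\eqref{eq:maxcond},
\[
 \Delta_k^2\le2\sum_{j=1}^k\frac{2s_{j-1}^2}{\max_{j\le i\le k}u_i^2}\le\frac{s_k^2}4 .
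\]
For the second inequality, $\sigma_j=\sigma_{p(j)}$ on $(L_{p(j)},\infty)$, while $\Delta_j^2$ has the additional term $\sigma_j(2L_j)/(2L_j)=s_{p(j)}/(2L_j)$. Together the two inequalities give $s_j/L_j\le\Delta_j^2\le s_j^2$, and the consequences follow.

(b) For $L\le L_j$ we have $\sigma_j(L)\le\hat\sigma_j(L_j)$. For $L=2^rL_j$ with $r\ge0$ we have $\sigma_j(L)\le4^r\hat\sigma_j(L_j)$.

(c) We have $\sigma_g=\sigma_j$ on $[L_g,\infty)$, so $\phi_g^2=L_g\hat\sigma_j(L_g)\ge\phi_j^2$. Also $\sigma_m=\sigma_g$ on $(L_g,\infty)$ and $L_m\le L_g$, so $\Delta_g\le\Delta_m$.
\end{proof}

\subsection{The insertion algorithm}

The \emph{rank} of cell $y\in\{0,\dots,n-1\}$ is the largest $j$ with $2^j\mid y+1$. A block of size $L\ge2^j$ has exactly $a_jL$ cells of rank below $j$, and it contains every such rank. Two blocks of equal size have the same sequence of ranks, except possibly in their last cells. A block is \emph{$j$-full} if all its cells of rank below $j$ are occupied.

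A region that becomes $j$-full at time $t$ is ahead of schedule by $\theta=a_j-t/n$. The \emph{width} $L_j(t)$ of gate $j$ at time $t$ is $n$ if $\theta\ge\Delta_j$. Otherwise it is the least power of two that is at least
\begin{equation}\label{eq:width}
 L_j\cdot\max\Bigl\{1,\Bigl(\frac{\Delta_j}{\Delta_j-\theta}\Bigr)^2\Bigr\},
\end{equation}
or $n$ if that is smaller. It is nonincreasing in $t$, and it is always at least $\min\{L_j,n\}\ge2^j$.

A hole $y$ is \emph{open} at time $t$ if, for every gate $j\le\operatorname{rank}(y)$, the block of size $L_j(t)$ containing $y$ is $j$-full. A hole of least rank in the table is always open.

\paragraph{Placement rule.}
Take the smallest block that contains both the home and an open hole. Descend from it to a single cell, always entering a child that contains an open hole. When both children do, enter the one with fewer keys, breaking ties to the left. Store the key in the cell reached.

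\medskip
For the analysis we let this rule run until the table is full. Widths only shrink and keys never leave, so the following invariant holds.
\begin{quote}
\textbf{(I)} If a cell of rank at least $j$ is occupied or open at time $t$, then the block of size $L_j(t)$ containing it is $j$-full.
\end{quote}
In a phase $k<J$, gate $k+1$ has $\theta>s_{k+1}\ge\Delta_{k+1}$, so its width is $n$. The table is not yet $(k+1)$-full. By (I), all occupied cells have rank at most $k$.

The placement rule refers to large blocks, but it can usually be evaluated without reading them. Call a block $B$ \emph{stalled at gate $j$} if $|B|<L_j(t)$ and the occupied cells of $B$ are exactly its cells of rank below $j$. The whole table is never stalled.

\paragraph{Scanning rule.}
In phase $k<J$, read the block of size $2^{k+2}$ that contains the home. While the current block is stalled at some gate, extend the scan to its parent. Let $S_t$ be the size of the final block.

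\begin{lemma}[The scan suffices]\label{lem:scan}
The final block $B$ contains an open hole. Its contents and $t$ determine the placement, which lies in $B$.
\end{lemma}

\begin{proof}
The block has an empty cell of rank $k+1$. Let $\rho$ be the least rank of a hole in $B$.

For a gate $j\le\rho$, the block $B$ is $j$-full. If $L_j(t)\le|B|$, the condition of gate $j$ holds throughout $B$. Otherwise, since $B$ is not stalled, it has an occupied cell of rank at least $j$, and the condition holds throughout $B$ by (I). Hence the holes of rank $\rho$ in $B$ are open.

For a gate $j>\rho$, the condition fails throughout $B$ if $L_j(t)\ge|B|$, and otherwise it can be checked inside $B$. So we know which holes of $B$ are open.
\end{proof}

The next lemma says that, at every scale, keys move only toward lighter blocks.

\begin{lemma}[Balance]\label{lem:balance}
Let $A$ have children $A'$ and $A''$, where $A'$ contains no open hole.
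\begin{enumerate}
\item[(a)] If $A'$ has a hole, then for some gate $j$ the occupied cells of $A'$ are exactly its cells of rank below $j$, and no cell of $A$ of rank at least $j$ is occupied or open.
\item[(b)] If $B'\subseteq A'$ and $B''\subseteq A''$ are blocks of equal size and $B''$ contains an open hole, then $\ell_t(B'')\le\ell_t(B')$.
\end{enumerate}
In particular, for every $L$, the block of size $L$ that receives a key has at most the load of the block of size $L$ that contains its home.
\end{lemma}

\begin{proof}
A hole $y$ of least rank in $A'$ violates some gate $j\le\operatorname{rank}(y)$. The block of size $L_j(t)$ containing $y$ is not $j$-full, while $A'$ is. So that block contains $A$, and (I) gives (a).

Part (b) is clear if $A'$ is full. Otherwise, by (a), $\ell_t(B')$ is the number of cells of rank below $j$ in $B'$. The block $B''$ has at most one more such cell. At least one of them is empty, and $B''$ has no other occupied cells.

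For the last assertion, suppose that the key leaves its home block of size $L$. Apply (b) with $A$ the block chosen at the start of the placement rule.
\end{proof}

\subsection{A backward walk}

Regard the table as empty at negative times, and use the same formula for $L_j(t)$ there. For integers $t\le n$, let $Q_j(t)$ be the expected fraction of cells that are occupied and have rank at least $j$. For $a\ge0$, put
\[
 X_L(t,a)=\frac1n\,\E\sum_{|B|=L}\bigl(\ell_t(B)-aL\bigr)_+ .
\]
Counting cells in each block, and using (I) for the middle identity, we get
\begin{equation}\label{eq:XQ}
 X_L(t,a_j)\le Q_j(t)\quad(L\ge2^j),\qquad Q_j(t)=X_{L_j(t)}(t,a_j)\quad(j\ge1),\qquad Q_0(t)=(t/n)_+ .
\end{equation}

\begin{lemma}[One backward step]\label{lem:step}
Let $0\le i\le J$, let $L\in[2^i,n]$ be a power of two, and let $a\in[a_i,1]$ be a multiple of $1/L$. There is an integer random variable $G\ge0$ such that
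\[
 X_L(t,a)\le\E Q_i(t-G)\qquad\text{for all }t\le n.
\]
The variable $\xi=G/n-(a-a_i)$ has mean zero, satisfies $\|\xi\|_8\le C\sqrt{s_i/L}$, and vanishes if $L=n$.
\end{lemma}

\begin{proof}
Let $h\ge1$ be an integer. An insertion increases $\sum_{|B|=L}(\ell(B)-h)_+$ by one if the receiving block had load at least $h$, and otherwise leaves it unchanged. By Lemma~\ref{lem:balance}, an increase requires the home block to have load at least $h$. The home is uniform, and $\one[\ell\ge h]=(\ell-h+1)_+-(\ell-h)_+$. Therefore
\[
 X_L\Bigl(t,\frac hL\Bigr)\le\Bigl(1-\frac Ln\Bigr)X_L\Bigl(t-1,\frac hL\Bigr)+\frac Ln\,X_L\Bigl(t-1,\frac{h-1}L\Bigr).
\]
Both sides vanish for $t\le0$. Iterating gives $X_L(t,a)\le\E X_L(t-G,a_i)$, where $G$ is a sum of $(a-a_i)L\le s_iL$ independent geometric variables on $\{1,2,\dots\}$ with success probability $L/n$. Now use~\eqref{eq:XQ} and~\eqref{eq:burk}.
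\end{proof}

Note that $a_i-(t-G)/n=(a-t/n)+\xi$. So the amount by which we are ahead of schedule changes by a mean-zero step. We iterate this back to the empty table.

\begin{lemma}[Backward walk]\label{lem:walk}
Let $0\le j\le J$, $t\le n$, and $\theta=a_j-t/n$.
\begin{enumerate}
\item[(a)] There is a mean-zero variable $M$ with $\|M\|_8\le C\Delta_j$ and $Q_j(t)\le\E(-\theta-M)_+$.
\item[(b)] For every positive $\Delta\ge\Delta_j$, we have $Q_j(t)\le C(\Delta-\theta)_+^8/\Delta^7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start at the state $(j,t)$. From a state $(i,t')$ with $i\ge1$, move to $(p(i),t'-G)$, where $G$ is drawn afresh from Lemma~\ref{lem:step} with $L=L_i(t')$, $a=a_i$, and target index $p(i)$. By~\eqref{eq:XQ}, the expectation of $Q_i(t')$ does not decrease along the walk. The \emph{position} $z=a_i-t'/n$ is a martingale, and at $i=0$ we have $Q_0(t')=(-z)_+$. Writing the final position as $\theta+M$, we obtain $Q_j(t)\le\E(-\theta-M)_+$.

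Put $\delta_i^2=s_{p(i)}/L_i$. By Lemma~\ref{lem:widths}(a), the sum of $\delta_i^2$ along the chain $j,p(j),\dots$ is at most $2\Delta_j^2$, and $\Delta_i\le\Delta_j$ on this chain. The step $\xi$ from gate $i$ is zero if $L_i(t')=n$. Otherwise its conditional norm $\|\xi\|_8$ is at most $C\delta_i$. Part (a) follows from~\eqref{eq:burk}.

For (b), consider a step with $L_i(t')<n$. Then $z<\Delta_i\le\Delta$, so $d=\Delta-z$ is positive. By~\eqref{eq:width}, $L_i(t')\ge L_i(\Delta/d)^2$: for $z\le0$ this holds because $d\ge\Delta$, and for $z>0$ because $\Delta_i/(\Delta_i-z)\ge\Delta/(\Delta-z)$. Hence, conditionally, $\|\xi\|_8\le C\delta_id/\Delta$. Expanding the eighth power, and using $\E\xi=0$ and $\delta_i^2\le2\Delta^2$,
\[
 \E(d-\xi)^8\le d^8\bigl(1+C\delta_i^2/\Delta^2\bigr).
\]
Multiplying along the chain gives $\E(\Delta-\theta-M)_+^8\le C(\Delta-\theta)_+^8$. Finally, $(-z)_+\le(\Delta-z)_+^8/\Delta^7$ for every real $z$.
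\end{proof}

\begin{lemma}[Early and late blocks]\label{lem:tails}
Let $B$ be a uniformly random block of size $L$.
\begin{enumerate}
\item[(a)] If $L_j\le L<L_j(t)$, then $B$ is $j$-full at time $t$ with probability at most $C(L_j/L)^{7/2}$.
\item[(b)] Suppose that $1\le j\le g\le k-3$, $k<J$, $\Delta_g\le s_{k-3}$, and $L\ge2^k$. Then $B$ has load at most $a_jL$ at the start of phase $k$ with probability at most $C\,2^{j-g}16^{g-k}$.
\item[(c)] If $t\le n/4$ and $L\ge8$, then $B$ is $1$-full at time $t$ with probability at most $CL^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\eta=\sqrt{L_j/L}\le1$ and $\theta=a_j-t/n$. Since $L_j(t)>L$, the definition of the width gives $\Delta_j-\theta\le\eta\Delta_j$. As $\eta\Delta_jL\ge\Delta_jL_j\ge1$, there is a multiple $b$ of $1/L$ in $[\eta\Delta_j/2,\eta\Delta_j]$. We have $b\le s_j$, so $a_j-b\ge a_{p(j)}$. Apply Lemma~\ref{lem:step} with $i=p(j)$, and then Lemma~\ref{lem:walk}(b) with $\Delta=\Delta_j$. The probability in question is at most
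\[
 \frac{X_L(t,a_j-b)}b\le\frac{C\,\E(\Delta_j-\theta+b-\xi)_+^8}{b\,\Delta_j^7}.
\]
Here $\|\xi\|_8\le C\sqrt{s_{p(j)}/L}\le C\eta\Delta_j$, so the right side is at most $C\eta^7$.

(b) Put $t=a_{k-1}n$, $a=a_{g+1}$, and $\theta=a-t/n\le-s_g/4$. Lemma~\ref{lem:step} with $i=g$ and Lemma~\ref{lem:walk}(a) give $X_L(t,a)\le\E(-\theta-M')_+$, where $M'$ has mean zero and
\[
 \|M'\|_8\le C\bigl(\sqrt{s_g/L}+\Delta_g\bigr)\le C\sqrt{s_gs_k}.
\]
Therefore
\[
 \E\Bigl(a-\frac{\ell_t(B)}L\Bigr)_+=X_L(t,a)+\theta\le\E(\theta+M')_+\le\frac{\|M'\|_8^8}{|\theta|^7}\le Cs_g16^{g-k}.
\]
On the event in question, $a-\ell_t(B)/L\ge s_j/2$. Apply Markov's inequality.

(c) By Lemma~\ref{lem:step} with $i=0$, the probability is at most $8X_L(t,3/8)\le8\,\E(-1/8-\xi)_+\le CL^{-4}$.
\end{proof}

\subsection{The cost of a phase}

Suppose that a scan in phase $k$ ends at a block $A$ larger than its initial block. The child of $A$ containing the home is then stalled at some gate $j$, and we \emph{charge} the insertion to $(A,j)$. This child has an empty cell of rank $k+1$, so $j\le k+1$ and $|A|\ge2^{k+3}\ge2^{j+2}$. Let $N_{A,j}$ count the insertions ever charged to $(A,j)$.

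\begin{lemma}[Number of charges]\label{lem:charges}
For $|A|\ge2^{j+2}$, we have $\E N_{A,j}^2\le C|A|\,\sigma_j(|A|)$.
\end{lemma}

\begin{proof}
Let $Z_t$ be the load of the left child of $A$ minus the load of the right child. We first show that $Z_t^2-\ell_t(A)$ is a supermartingale. It suffices to check that $Z_t(Z_{t+1}-Z_t)$ has conditional mean at most zero. If neither child has an open hole, no key enters $A$. If exactly one does, every entering key goes there, and by Lemma~\ref{lem:balance}(b) this child is no heavier than the other. If both do, a key with its home in $A$ stays in its home child, which is uniform, and any other entering key goes to a lighter child. This proves the claim.

Let $\tau$ be the first time that a child of $A$ is $j$-full. Write $\sigma_j(|A|)=s_i$, so that $i<j$ and $L_i\ge|A|$. Let $\tau_0$ be the first time that $A$ is $i$-full, with $\tau_0=0$ if $i=0$. By (I), no cell of $A$ of rank at least $i$ is filled before $A$ is $i$-full. Hence $Z_{\tau_0}=0$, $\ell_{\tau_0}(A)=a_i|A|$, and $\tau_0\le\tau\le n$. Optional stopping gives
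\[
 \E Z_\tau^2\le\E[\ell_\tau(A)-\ell_{\tau_0}(A)]\le s_i|A| .
\]

Suppose that some insertion is charged to $(A,j)$. All such insertions occur at or after time $\tau$, and so $L_j(\tau)\ge|A|$. At time $\tau$ the block $A$ is not $j$-full, so by (I) its occupied cells all have rank below $j$. It therefore has exactly $|Z_\tau|$ holes of rank below $j$.

Every charged key is stored in $A$, by Lemma~\ref{lem:scan}. If it is stored in its home child, that child is never stalled at gate $j$ again. This happens at most twice. Otherwise the home child has no open hole, and Lemma~\ref{lem:balance}(a) applies. The gate it provides is $j$, because the child contains every rank up to $j$. So the key fills a hole of rank below $j$. Thus $N_{A,j}\le2+|Z_\tau|$, and the lemma follows since $s_i|A|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Fix a phase $k<J$. Uncharged insertions cost at most $s_kn\cdot2^{k+2}=4n$ in total. This is at most $nu_k$, since~\eqref{eq:maxcond} forces $u_k\ge8$.

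Let $\pi_{j,L}$ be the probability that a uniformly random block of size $L$ is charged at gate $j$ during phase $k$. There are $n/L$ such blocks, and each charge costs $L$. By Cauchy--Schwarz and Lemma~\ref{lem:charges}, these charges have expected total cost at most
\begin{equation}\label{eq:cs}
 Cn\sqrt{\pi_{j,L}\,L\sigma_j(L)} .
\end{equation}

First let $k-2\le j\le k+1$. For $L\le L_j$, Lemma~\ref{lem:widths}(b) bounds~\eqref{eq:cs} by $Cn\phi_j(L/L_j)^{1/2}$. For $L>L_j$, a charged block has a $j$-full child at the last time $t$ with $L_j(t)\ge L$. Lemma~\ref{lem:tails}(a), applied to blocks of size $L/2$, gives $\pi_{j,L}\le C(L_j/L)^{7/2}$. Then~\eqref{eq:cs} is at most $Cn\phi_j(L_j/L)^{1/4}$. Summing over powers of two $L$, gate $j$ costs at most $Cnu_j$.

Now let $j\le k-3$. During phase $k$ the width of gate $j$ is at most $L_j$, so only sizes $L\le L_j$ are charged. A charged block has a child whose load was at most $a_jL/2$ at the start of the phase. Let $g=g(j)$ be given by Lemma~\ref{lem:widths}(c) with $m=k-3$, so that $\phi_j\le u_g$ and $\Delta_g\le s_{k-3}$. Lemma~\ref{lem:tails}(b) gives $\pi_{j,L}\le C2^{j-g}16^{g-k}$. Summing~\eqref{eq:cs} over $L\le L_j$, gate $j$ costs at most
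\[
 Cnu_g\,2^{(j-g)/2}\,4^{g-k}.
\]
For each $g$, the sum of $2^{(j-g)/2}$ over $j\le g$ is bounded. This proves the bound for phase $k$.

Finally, every stalled block is $1$-full. For $t\le n/4$, Lemma~\ref{lem:tails}(c) therefore gives $\E S_t\le8+\sum_{L\ge8}L\cdot CL^{-4}\le C$.
\end{proof}

\section{Deamortized Upper Bound for Every Profile}\label{sec:deamortized}

\begin{theorem}[Profile upper bound]\label{thm:upper}
Let $n$ be a power of two and let $f$ be a profile. There is an open-addressing scheme without reordering in which every insertion and every successful search at slack $x\ge\eps$ has expected locality and expected probe count at most $C(1+\Lambda(f))f(x)$.
\end{theorem}

Two differences separate this from Theorem~\ref{thm:phase}: condition~\eqref{eq:maxcond} has maxima where $\Lambda$ has sums, and its conclusion averages over a phase. We remove each by a random choice made at initialization.

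\subsection{Pooling the budgets of several phases}

\begin{lemma}[Random pooling]\label{lem:pool}
Let $w_1,\dots,w_J>0$ and $W_{j,k}=w_j+\dots+w_k$. There are random $u_1,\dots,u_J>0$ with $\E u_i\le8w_i$ such that, in every outcome and for every $k\le J$,
\[
 \sum_{j=1}^k\frac{4^{k-j}}{\max_{j\le i\le k}u_i^2}\le8\sum_{j=1}^k\frac{4^{k-j}}{W_{j,k}^2}.
\]
\end{lemma}

\begin{proof}
For $j\le k$, put $z_{j,k}=\min_{1\le i\le j}2^{(i-j)/2}W_{i,k}$, which is nondecreasing in $k$. For each $j$ and each power of two $z\in(z_{j,j}/2,z_{j,J}]$, create a \emph{job} of size $z$. Its \emph{window} is $[j,k]$, where $k\ge j$ is least with $z_{j,k}\ge z$. The jobs whose windows lie in an interval $[a,b]$ have total size at most
\[
 \sum_{j=a}^b2z_{j,b}\le2W_{a,b}\sum_{j\ge a}2^{(a-j)/2}\le7W_{a,b}.
\]
Any union of windows is a disjoint union of intervals, with each window inside one of them. By the fractional form of Hall's theorem, we can split each job among the indices of its window so that index $i$ receives total size at most $7w_i$.

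Assign each job whole to one random index, with probabilities proportional to this split. Let $u_i$ be $w_i$ plus the total size assigned to $i$. Then $\E u_i\le8w_i$. For $j\le k$, the largest power of two not exceeding $z_{j,k}$ is the size of a job whose window lies in $[j,k]$. Hence $\max_{j\le i\le k}u_i\ge z_{j,k}/2$ always, and the sum on the left is at most
\[
 4\sum_{j\le k}4^{k-j}\sum_{i\le j}\frac{2^{j-i}}{W_{i,k}^2}\le8\sum_{i\le k}\frac{4^{k-i}}{W_{i,k}^2}.\qedhere
\]
\end{proof}

\subsection{Spreading the cost within a phase}

We run two interleaved tables at randomly different speeds. A given insertion then falls at a nearly uniform point of a phase of the table that receives it.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\Lambda=\Lambda(f)$ and $J=K+3$. If $n<2^{J+2}$, then $n\ge4^K$ implies $n<512$, and linear probing suffices. So assume $n\ge2^{J+2}$.

\emph{Budgets.} Delay the profile by three phases, putting $w_j'=s_jf(s_{(j-3)_+})$ for $1\le j\le J$. Consider the sums in~\eqref{eq:Lambda} for $w'$. For $k\le3$ they are bounded, since $f\ge1$. For $k\ge4$, the terms with $j\ge4$ total at most $64\Lambda^2$, since there $w'_j=w_{j-3}/8$. Each of the other three terms is at most $64$ times the term $j=4$. So all these sums are at most $C(1+\Lambda)^2$. Applying Lemma~\ref{lem:pool} to a suitable multiple of $w'$ gives random budgets that always satisfy~\eqref{eq:maxcond} and have
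\[
 \E u_j\le C(1+\Lambda)w_j' .
\]

\emph{Routing.} Run the scheme of Theorem~\ref{thm:phase}, with these budgets, separately on the even cells and on the odd cells. A key first probes its uniform home $H\in\Zn$, and uses $\lfloor H/2\rfloor$ as its home in the subtable it is sent to.

Draw $U$ uniformly from $[0,1]$ at initialization, and put $\gamma(t)=\min\{t,n-t\}/8$. Route the keys so that at time $t$ the two subtables hold
\[
 m_0(t)=\lfloor t/2+U\gamma(t)\rfloor\qquad\text{and}\qquad m_1(t)=t-m_0(t)
\]
keys. This is possible because $t/2+U\gamma(t)$ has increments in $[3/8,5/8]$. The routing is independent of the homes and the budgets, so Theorem~\ref{thm:phase} applies to each subtable. Let $\bar S(m)$ be the expected scan size in a subtable that holds $m$ keys, averaged also over the budgets. A scan of size $S$ stays within a block of $2S$ table cells containing $H$, so its locality and probe count are at most $2S$.

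\emph{Cost.} Let $x=x_t\ge\eps$, and let $k\le K+1$ be the phase of $t$. If $t\le n/16$, both subtables are at most a quarter full, and the expected cost is at most $C$.

Otherwise $\gamma(t)\ge xn/128$. The slack of each subtable differs from $x$ by at most $2(\gamma(t)+1)/n\le x/2$, using $\eps n\ge16$. Each subtable is thus in phase $k-1$, $k$, or $k+1$, and $k+1<J$. Each of $m_0(t)$ and $m_1(t)$ takes any given value with probability at most $1/\gamma(t)$. Summing over the values $m$ in these three phases, the expected scan size is at most
\[
 \frac2{\gamma(t)}\sum_m\bar S(m)\le\frac Cx\sum_{g\le k+2}4^{g-k}\,\E u_g .
\]
For $g\le k+2$ we have $s_{(g-3)_+}\ge s_{k-1}\ge x$, and hence $w_g'\le s_gf(x)$. The last expression is therefore at most
\[
 C(1+\Lambda)f(x)\,\frac{s_k}x\le C(1+\Lambda)f(x).
\]

A search reads the blocks containing its home in increasing order of size. If the key is present, it is found within the block that contained its insertion's scan. That insertion took place at a slack larger than the current one, and $f$ is nonincreasing.
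\end{proof}

\begin{remark}[Unsuccessful searches]\label{rem:negative}
Suppose that each cell has an extra field of $O(\log\log n)$ bits, recording the size of the largest block used by an insertion with that home. A search can stop after reading that block. The home of an absent key is uniform and independent of the table, so its expected cost at time $t$ is $O(1+\frac1n\sum_{t'<t}\E S_{t'})$. This is within the bound of Theorem~\ref{thm:upper}. We prove no comparable bound without such a field.
\end{remark}

\subsection{Consequences}

\begin{corollary}[Known load]\label{cor:known}
For sufficiently small $\eps$, every algorithm without reordering has an insertion at load at most $1-\eps$ with expected locality $\Omega(\sqrt{\log(1/\eps)}/\eps)$. If $n$ is a power of two, there is a scheme in which all insertions and successful searches up to that load have expected locality and probe count $O(\sqrt{\log(1/\eps)}/\eps)$, and the average over the insertions is $O(1/\eps)$.
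\end{corollary}

\begin{proof}
A constant profile $F$ has $W_{j,K}\le2s_jF$, so its $\Lambda$ is at least $2^{K-1}\sqrt K/F$. Theorem~\ref{thm:lower} gives the lower bound. For the upper bound, take
\[
 f(x)=\eps^{-1}\min\bigl\{1+\log_2(1/x),\sqrt K\bigr\}.
\]
Using $W_{j,k}\ge w_j$, we get $\Lambda(f)^2\le\sum_{j\le K}\bigl((j+1)^{-2}+K^{-1}\bigr)\le2$. The average of $f(x_t)$ over the insertions is $O(1/\eps)$. Apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{corollary}[Infinitely many optimal loads]\label{cor:sparse}
There are a function $f$ on $(0,1]$ and a scheme, given only the table size $n$ (a power of two), with expected insertion locality $O(f(x))$ at every slack $x\ge n^{-1/2}$, such that $f(x)=\sqrt{\log_2(1/x)}/x$ along a sequence $x\to0$.
\end{corollary}

\begin{proof}
Put $k_0=0$ and $k_i=4^{k_{i-1}+1}$. Let $f(x)=F_i=\sqrt{k_i}\,2^{k_i}$ for $s_{k_i}\le x<s_{k_{i-1}}$, and let $f(1)=F_1$. Take $k_{i-1}<k\le k_i$ in~\eqref{eq:Lambda}. Each term with $j>k_{i-1}$ is at most $4^k/F_i^2\le1/k_i$. The remaining terms have $W_{j,k}\ge F_i2^{-k_{i-1}-1}$, so they total at most $4^kk_i/F_i^2\le1$. Thus $\Lambda(f)^2\le2$ for every $\eps$. Apply Theorem~\ref{thm:upper} with $\eps=n^{-1/2}$.
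\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

Theorems~\ref{thm:lower} and~\ref{thm:upper} determine the possible profiles for insertions up to an absolute constant. Unsuccessful searches are not settled. For a known final load and no extra fields, the best bound we know of is still $O(\log^2(1/\eps)/\eps)$~\cite{KKW26}. In our scheme any key may be sent far away, and nothing near its home records that this happened.

\begin{question}
If cells hold only keys, can unsuccessful searches also have expected locality $O(\sqrt{\log(1/\eps)}/\eps)$?
\end{question}

The balance property of Lemma~\ref{lem:balance} relies on moving keys in both directions. For the one-directional tables of~\cite{KKW26}, the gap between $\sqrt{\log(1/\eps)}/\eps$ and $\log(1/\eps)/\eps$ remains.

\begin{question}
Is $\Lambda(f)=O(1)$ still sufficient when an insertion may probe only forward from its home?
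\end{question}

Finally, our gates use the number of stored keys to tell how far ahead of schedule a region is, whereas Zamir's construction reads everything it needs from the table.

\begin{question}
Which profiles are achievable when no state at all is kept between operations?
\end{question}

\end{document}
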